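\documentclass[a4paper,10pt]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ri}{\mathrm{i}}
\newcommand{\av}[1]{\langle #1\rangle}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{The electric response of a neutral atom is bounded\\ uniformly in the nuclear charge}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The recent proof of the ionization conjecture shows that the radius and the ionization energy of a neutral atom remain of order one when its nuclear charge $Z$ tends to infinity. We prove the corresponding statement for the response to an electric field, in the many-body Schr\"odinger model. The oscillator strength below any given energy is bounded independently of $Z$, and the static polarizability lies between $c$ and $C(1+1/g)$, where $g$ is the optical gap and $c,C$ are universal. The energy absorbed from a pulse of arbitrary strength and the number of ejected electrons are also bounded independently of $Z$. The energy bound is attained, up to a constant, along a family of pulses.
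\end{abstract}

\section{Introduction}

An atom placed in an electric field becomes polarized. If the field varies in time, the atom also absorbs energy and may lose electrons. The classical bounds on these effects count all the electrons. For a neutral atom of nuclear charge $Z$, the Thomas--Reiche--Kuhn sum rule~\cite{FC} gives
\begin{equation}\label{eq:old1}
\alpha(0)\le Z/g^2
\end{equation}
for the static polarizability, where $g$ is the lowest dipole-allowed excitation energy. Likewise, the energy $K$ absorbed from a pulse $F(t)$ satisfies
\begin{equation}\label{eq:old2}
K\le \frac Z2\,\|F\|_{L^1}^2 .
\end{equation}
Actual polarizabilities do not grow in this way along the periodic table~\cite{SN}. The usual explanation is that only a few valence electrons respond. The many-body Schr\"odinger equation makes no distinction between core and valence electrons, however, and the question is whether the response really stays bounded as $Z\to\infty$.

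For the excess charge, the ionization energy and the radius, this question is the ionization conjecture~\cite{Simon,Sol16}. Bounds involving powers of $Z$ were obtained in~\cite{SSS}. Solovej proved the conjecture in Hartree--Fock theory~\cite{Sol03}, and it was settled for the Schr\"odinger model in September 2026~\cite{O1,O2,O3}. These results concern ground states and ground state energies. On the time-dependent side, Lenzmann and Lewin bound the number of electrons that a nucleus can retain for long times, by a quantity which grows with $Z$~\cite{LL}. We know of no earlier bound on the polarizability or on the absorbed energy that is uniform in $Z$, even in Hartree--Fock theory.

\medskip

We answer the question by replacing \eqref{eq:old1} and \eqref{eq:old2} with
\[
c\le\alpha(0)\le C\Big(1+\frac1g\Big),\qquad
K\le C\Big(1+\|F\|_{L^1}^{7/2}+\|F'\|_{L^1}^{7/5}\Big),
\]
where $c,C>0$ are universal. The first upper bound follows from an estimate on the absorption spectrum that requires no gap.

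The difficulty is that the field acts on all $Z$ electrons, while the state of the core is not known to a precision of order one. We therefore estimate the dipole of the core from the potential that it creates outside. A large dipole would make this potential large and positive somewhere. Adding electrons there would then lower the energy too much. This bounds the core dipole in \emph{every} state of low energy, and hence as an operator. The remaining part of the dipole involves few electrons and is handled by a gauge transformation.

\medskip

The paper is arranged as follows. In Section~\ref{sec:static} we recall the facts that we use from~\cite{O1}, and state the decomposition of the dipole operator. Section~\ref{sec:linear} deals with the linear response, and Section~\ref{sec:pulse} with the dynamics in a pulse of arbitrary strength. All proofs are given in Section~\ref{sec:proofs}.

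\section{The time-independent model}\label{sec:static}

\subsection{Ground states of heavy atoms}

We use atomic units. The nuclear charge $Z\ge1$ is an integer, and $c,C$ denote positive universal constants, which may change from line to line. The Hamiltonian of $n$ electrons is
\[
H_n=\sum_{i=1}^n\Big(-\frac12\Delta_i-\frac Z{|x_i|}\Big)+\sum_{i<j}\frac1{|x_i-x_j|}
\qquad\text{on }\ \bigwedge^nL^2(\R^3;\mathbb C^2).
\]
Its ground state energy $E(n)$, with $E(0)=0$, is non-increasing in $n$ and eventually constant~\cite{Lieb}. We set $E_*=\min_nE(n)$. The number $E(Z)$ is an eigenvalue of $H_Z$, and its eigenfunctions decay exponentially~\cite{RS4}. Throughout, $\psi$ is any normalized ground state of the neutral atom, and
\[
A=H_Z-E(Z)\ge0 .
\]

A \emph{state} is a normalized antisymmetric function $\Psi$ of class $H^1$, with any number $n\ge0$ of electrons. We write $\rho_\Psi$ for its density, $\av{\cdot}_\Psi$ for expectations, and
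\[
\delta(\Psi)=\av{H_n}_\Psi-E_*\ge0,\qquad
\varphi_\Psi(y)=\frac Z{|y|}-\int\frac{\rho_\Psi(x)}{|x-y|}\,dx
\]
for its excess energy and its electrostatic potential. The number of electrons in a set $\Omega$ is denoted by $N_\Omega$.

We use the following result without proof.

\begin{theorem}[\cite{O1}]\label{th:ion}
For every $Z\ge1$ and every $\psi$,
\[
\text{\rm(a)}\ \ E(Z)-E_*\le C,\qquad
\text{\rm(b)}\ \ c\le E(Z-1)-E(Z)\le C,\qquad
\text{\rm(c)}\ \int_{|x|>c}\rho_\psi\ge\frac12 .
\]
\end{theorem}

Assertions (b) and (c) come from Corollary~1.3 and Theorem~1.2 of~\cite{O1}. Assertion (a) is proved there as well, and is restated in \cite[Section~2]{O2} for $Z\ge Z_0$. The finitely many other values of $Z$ only affect the constant.

\subsection{Screening in states of low energy}

For $r>0$ and $\delta\ge0$, let
\[
m(r,\delta)=1+r^{-3}+\sqrt{r\delta}.
\]

\begin{proposition}\label{prop:screen}
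For every state $\Psi$, with $\delta=\delta(\Psi)$, and for all $y\neq0$ and $r>0$,
\begin{equation}\label{eq:screen}
\varphi_\Psi(y)\le C\,\frac{m(|y|,\delta)}{|y|},\qquad
\av{N_{\{r\le|x|\le2r\}}^2}_\Psi^{1/2}\le C\,m(r,\delta).
\end{equation}
\end{proposition}

These estimates are due to~\cite{O1}; see also \cite[Section~2]{O2}. We include a short proof in Section~\ref{sec:pscreen}. As in~\cite{O1}, it conditions on removed electrons and closes by a bootstrap. Here only a small random fraction of the electrons is removed, and no comparison with Thomas--Fermi theory is needed.

\subsection{Decomposition of the dipole operator}

Fix a unit vector $e$, and let $D=\sum_{i=1}^Ze\cdot x_i$. Fix also a smooth radial function $0\le\theta\le1$, equal to $1$ for $|x|\le1$ and to $0$ for $|x|\ge2$. For $\lambda\ge1$ we set
\[
h_\lambda(x)=\theta(\lambda^{1/7}x)\,e\cdot x,\qquad f_\lambda(x)=e\cdot x-h_\lambda(x),
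\]
and split $D$ into a core part and an outer part:
\[
D=G_\lambda+Y_\lambda,\qquad G_\lambda=\sum_ih_\lambda(x_i),\qquad Y_\lambda=\sum_if_\lambda(x_i).
\]

\begin{proposition}\label{prop:split}
Let $\lambda\ge1$, and let $\Psi$ be a state with $Z$ electrons such that $\av A_\Psi\le\lambda$. Then
\begin{equation}\label{eq:split}
|\av{G_\lambda}_\Psi|\le C\lambda^{2/7},\qquad
\int_{|x|\ge\lambda^{-1/7}}\rho_\Psi\le C\lambda^{3/7},\qquad
\int|\nabla f_\lambda|^2\rho_\Psi\le C\lambda^{3/7}.
\end{equation}
\end{proposition}

The first bound is the one that matters most. For fixed $\lambda$, the operator $G_\lambda$ involves all but a bounded number of the electrons, and its norm is of order $Z$. Its compression to the energies below $\lambda$ is nevertheless bounded independently of $Z$.

\section{Linear response to a uniform field}\label{sec:linear}

Let $\nu$ be the spectral measure of $A$ in the vector $D\psi$. The oscillator strength below $\lambda$, the polarizability at imaginary frequency $\ri\omega$, and the static polarizability are
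\[
S(\lambda)=2\int_{[0,\lambda]}s\,d\nu(s),\qquad
\alpha(\ri\omega)=2\int\frac{s\,d\nu(s)}{s^2+\omega^2},\qquad
\alpha(0)=2\int\frac{d\nu(s)}s\in(0,\infty].
\]
The optical gap is $g=\min\operatorname{supp}\nu$. For any real symmetric Lipschitz function $\Theta$ of the positions, the eigenvalue equation gives
\begin{equation}\label{eq:TRK}
\av{\Theta\psi,A\,\Theta\psi}=\tfrac12\av{|\nabla\Theta|^2}_\psi .
\end{equation}
The choice $\Theta=D$ is the sum rule $S(\infty)=Z$, which implies \eqref{eq:old1}.

\begin{theorem}\label{th:linear}
For every $Z\ge1$, every ground state $\psi$ and every direction $e$,
\begin{equation}\label{eq:nu}
\nu([0,\lambda])\le C(1+\lambda)^{4/7}\qquad\text{for all }\lambda\ge0.
\end{equation}
In particular, for $\lambda\ge0$ and $\omega>0$,
\begin{equation}\label{eq:S}
S(\lambda)\le C\lambda(1+\lambda)^{4/7},\qquad
\alpha(\ri\omega)\le C\big(\omega^{-1}+\omega^{-3/7}\big).
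\end{equation}
Moreover,
\begin{equation}\label{eq:alpha}
c\le\alpha(0)\le C\Big(1+\frac1g\Big).
\end{equation}
\end{theorem}

The theorem is proved in Section~\ref{sec:plinear}. The quantity $S(\lambda)$ is the effective number of electrons that absorb light below the frequency $\lambda$. The first bound in \eqref{eq:S} is thus a precise form of the statement that only a bounded number of electrons are optically active.

\begin{remark}
We do not prove a lower bound on $g$, and the upper bound in \eqref{eq:alpha} is empty if $g=0$. The estimates \eqref{eq:nu} and \eqref{eq:S} do not involve $g$. We do not claim that the exponent $4/7$ is optimal: Thomas--Fermi scaling suggests that $S(\lambda)$ grows linearly for $1\ll\lambda\ll Z$.
\end{remark}

\section{Dynamics in a pulse of arbitrary strength}\label{sec:pulse}

Let $F\in C^1(\R_+,\R^3)$ with $F(0)=0$ and $F,F'\in L^1(\R_+)$. We consider
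\begin{equation}\label{eq:TDSE}
\ri\,\partial_t\Psi(t)=\Big(H_Z+F(t)\cdot\sum_ix_i\Big)\Psi(t),\qquad\Psi(0)=\psi .
\end{equation}
As usual, the solution is defined in the velocity gauge. Put $\mathcal A(t)=\int_0^tF$ and $\Psi(t)=\exp(-\ri\mathcal A(t)\cdot\sum_ix_i)\,\Xi(t)$. Then $\Xi$ evolves under the Hamiltonian obtained from $H_Z$ by replacing each $-\ri\nabla_i$ with $-\ri\nabla_i-\mathcal A(t)$. This Hamiltonian has the fixed domain $H^2$ and is $C^1$ in time, so there is a unique solution $\Xi\in C^0(\R_+,H^2)\cap C^1(\R_+,L^2)$ \cite[Section~X.12]{RS2}. The absorbed energy is
\[
K(t)=\av A_{\Psi(t)} .
\]

\begin{theorem}\label{th:pulse}
For every $Z\ge1$, every $\psi$, every such pulse $F$ and all $t\ge0$,
\begin{align}
K(t)&\le C\Big(1+\|F\|_{L^1}^{7/2}+\|F'\|_{L^1}^{7/5}\Big),\label{eq:K}\\
\int_{|x|\ge1}\rho_{\Psi(t)}&\le C\Big(1+\|F\|_{L^1}^{3/2}+\|F'\|_{L^1}^{3/5}\Big).\label{eq:ej}
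\end{align}
\end{theorem}

A given pulse therefore ejects a bounded number of electrons on average, however heavy the atom is. The proof, in Section~\ref{sec:ppulse}, estimates the work of the field by the energy relative to the unperturbed state. An energy argument of this kind is used for Hartree crystals in~\cite{CS}.

Some control of $F'$ is necessary. A sudden kick of strength $k$ turns $\psi$ into $\exp(-\ri kD)\psi$, whose energy is $E(Z)+Zk^2/2$. The next result shows that the exponents $7/2$ and $7/5$ in \eqref{eq:K} cannot both be lowered.

\begin{proposition}\label{prop:sharp}
There is a function $b\in C_c^\infty((0,1))$ such that, for every $Z\ge1$, the pulse $F(t)=Z^{5/3}b(Zt)\,e$ gives $\sup_tK(t)\ge Z^{7/3}$. For this pulse, both $\|F\|_{L^1}^{7/2}$ and $\|F'\|_{L^1}^{7/5}$ are constant multiples of $Z^{7/3}$.
\end{proposition}

\section{Proof of the results}\label{sec:proofs}

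\subsection{Removing electrons from a region}

We use geometric localization~\cite{Lewin}, in the conditional form of~\cite{O1}. Let $\chi,\eta\ge0$ be Lipschitz functions with $\chi^2+\eta^2=1$, such that $\chi$ vanishes near the origin. For a state $\Psi$ with $n$ electrons and $I\subset\{1,\dots,n\}$, put
\[
\Psi_I=\prod_{i\in I}\chi(x_i)\prod_{j\notin I}\eta(x_j)\ \Psi .
\]
Let $X$ consist of $I$ and of the positions and spins of the electrons in $I$. We regard $X$ as random, with probability density $\|\Psi_I(X,\cdot)\|^2$, and write $\E$ for the expectation. In other words, given the positions, the electrons are removed independently with probabilities $\chi(x_i)^2$, and $X$ lists those removed.

Let $n_X=|I|$, and let $W_X$ be the mutual repulsion of the removed electrons. The normalized slice $\Psi^X$ of $\Psi_I$ is almost surely a state with $n-n_X$ electrons. We denote its density, potential and excess energy by $\rho_X$, $\varphi_X$ and $\delta_X$. Note that $\rho_X=0$ where $\eta=0$. The IMS formula reads
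\begin{equation}\label{eq:IMS}
\delta(\Psi)+\frac12\int\big(|\nabla\chi|^2+|\nabla\eta|^2\big)\rho_\Psi
=\mathcal T+\E\Big[\delta_X+W_X-\sum_{x\in X}\varphi_X(x)\Big],
\end{equation}
where $\mathcal T=\frac12\sum_I\sum_{i\in I}\|\nabla_i\Psi_I\|^2\ge0$. The number $\mathcal T$ dominates the kinetic energy of $\Psi$ in any open set on which $\chi=1$. We write $\bar\delta=\E\,\delta_X$.

\subsection{Proof of Proposition~\ref{prop:screen}}\label{sec:pscreen}

For $y\ne0$, let $a(y)=|y|/2$, $m_0(y)=1+a(y)^{-3}$, and
\[
\Phi_\Psi(y)=\frac Z{|y|}-\int\frac{\rho_\Psi(x)\,dx}{\max(|x-y|,a(y))}\ \ge\ \varphi_\Psi(y).
\]
Let $\Lambda$ be the smallest number in $[1,\infty)$ such that
\begin{equation}\label{eq:boot}
\Phi_\Psi(y)\le\frac{\Lambda k}{a(y)}+\frac{\delta(\Psi)}k
\qquad\text{for all states }\Psi,\text{ all }y\ne0\text{ and all real }k\ge m_0(y).
\end{equation}
Since $\Phi_\Psi(y)\le Z/|y|$, we have $\Lambda\le Z$. We shall prove that $\Lambda\le C$. Fix $\Psi$ and $y$, and write $\delta,a,m_0,\av\cdot$ for $\delta(\Psi),a(y),m_0(y),\av\cdot_\Psi$.

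\paragraph{Step 1: removal of a small fraction of the electrons.}
Let $B=B(y,3a/2)$. For $x\in B$ we have $a/4\le a(x)\le7a/4$ and $m_0(x)\le64m_0$. Choose a smooth function $0\le\zeta\le1$, supported in $B$ and equal to $1$ on $B(y,5a/4)$, with $|\nabla\zeta|\le C/a$. We use \eqref{eq:IMS} with $\chi=\sqrt t\,\zeta$, where $0<t\le1/2$. The localization error is at most $Ct\av{N_B}/a^2$. With $Q=\sum_i\zeta(x_i)^2$, we have
\[
\E\,n_X=t\av Q,\qquad\E\,n_X^2\le t^2\av{Q^2}+t\av Q .
\]

For $x\in B$, comparing the two kernels gives
\[
\varphi_X(x)\le\Phi_{\Psi^X}(x)-\frac4a\int_{|x'-x|\le a/8}\rho_X(x')\,dx'.
\]
We apply \eqref{eq:boot} to the state $\Psi^X$ with $k=2n_X+64m_0$, and obtain
\[
\sum_{x\in X}\Phi_{\Psi^X}(x)\le\frac{\delta_X}2+\frac{C\Lambda}a\big(n_X^2+m_0n_X\big).
\]
Next, divide $B$ into a universal number $M$ of sets of diameter at most $a/8$. Keeping only the pairs that lie in the same set, and using the Cauchy--Schwarz inequality, we find
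\[
\E\sum_{x\in X}\int_{|x'-x|\le a/8}\rho_X
=\Big\langle\sum_{i\ne j}t\zeta(x_i)^2\big(1-t\zeta(x_j)^2\big)\mathbf 1_{|x_i-x_j|\le a/8}\Big\rangle
\ge\frac t2\Big\langle\frac{Q^2}M-Q\Big\rangle .
\]
Inserting these bounds in \eqref{eq:IMS} gives, with a universal constant $C_0\ge2$,
\[
\frac{\bar\delta}2+\frac{2t}{Ma}\av{Q^2}
\le\delta+\frac{Ct}{a^2}\av{N_B}+\frac{C_0\Lambda t^2}a\av{Q^2}+\frac{C\Lambda m_0t}a\av Q .
\]
We now fix $t=(MC_0\Lambda)^{-1}$. Since $C\Lambda m_0Q\le Q^2/(2M)+C'\Lambda^2m_0^2$, it follows that
\begin{equation}\label{eq:step1}
\bar\delta+\frac{\av{Q^2}}{\Lambda a}\le C\Big(\delta+\frac{\Lambda m_0^2}a+\frac{\av{N_B}}{\Lambda a^2}\Big).
\end{equation}

\paragraph{Step 2: the number of electrons in a ball.}
For the fixed state $\Psi$, set
\[
\ell(z)=\Lambda m_0(z)+\sqrt{\Lambda a(z)\delta},\qquad
\beta=\sup_{z\ne0}\frac{\av{N_{B(z,5a(z)/4)}^2}^{1/2}}{\ell(z)} .
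\]
The number $\beta$ is finite, because $\Psi$ has finitely many electrons. The ball $B$ is covered by a universal number of balls $B(z,5a(z)/4)$ with $z\in B$. Hence $\av{N_B}\le C\beta\ell(y)$. Since $1/a\le m_0\le\ell(y)$, inequality \eqref{eq:step1} gives $\av{Q^2}\le C(1+\beta)\ell(y)^2$. This holds for every $y$, so $\beta^2\le C(1+\beta)$ and $\beta\le C$.

The last term of \eqref{eq:step1} is therefore at most $C(m_0a^{-2}+\delta^{1/2}a^{-3/2})\le C(\delta+m_0^2/a)$. We conclude that, for a universal $C_1\ge1$,
\begin{equation}\label{eq:step2}
\bar\delta\le C_1\Big(\delta+\frac{\Lambda m_0^2}a\Big).
\end{equation}

\paragraph{Step 3: insertion of electrons.}
Let $k\ge m_0$, and choose an integer $p$ with $2C_1k\le tp\le4C_1k$. Take a cube of side $a/10$ inside the shell $a<|x-y|<5a/4$, where $\chi=\sqrt t$. Let $u_1,\dots,u_p$ be its first Dirichlet eigenfunctions, with a fixed spin. Let $\gamma_1$ be the projection on their span and $\rho_1$ its density. These functions are products of sines, so $\rho_1\le Cp/a^3$ and $\operatorname{Tr}(-\Delta\gamma_1)\le Cp^{5/3}/a^2$.

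Let $\mathfrak h=L^2(\R^3;\mathbb C^2)$. In the Fock space over $\mathfrak h\oplus\mathfrak h$, consider the vector obtained by placing $\Psi$ in the first copy of $\mathfrak h$ and $u_1\wedge\dots\wedge u_p$ in the second. The map $u\mapsto\eta u\oplus\chi u$ is an isometry. Restricting this vector state to the creation and annihilation operators of the functions $\eta u\oplus\chi u$ thus defines a density matrix $\Gamma$ on the Fock space over $\mathfrak h$, with at most $n+p$ particles.

Let $\gamma$ be the one-body density matrix of $\Psi$. Both factors have a fixed number of particles, so the one-body density matrix of $\Gamma$ is $\eta\gamma\eta+t\gamma_1$. Its Coulomb repulsion is the sum of four terms:
\begin{itemize}
\item the mean repulsion in the states $\Psi^X$;
\item $t^2$ times the repulsion in the determinant;
\item the direct interaction of $\eta^2\rho_\Psi$ with $t\rho_1$;
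\item the exchange term between $\eta\gamma\eta$ and $t\gamma_1$.
\end{itemize}
The exchange term is non-positive, because both operators are non-negative and the Coulomb kernel is positive definite. The energy of $\Gamma$ is at least $E_*$, and $\eta^2\rho_\Psi\le\rho_\Psi$. Therefore
\[
0\le\bar\delta-t\int\varphi_\Psi\,\rho_1+\frac{Ct\,p^{5/3}}{a^2}+\frac{Ct^2p^2}a .
\]

We average this inequality over the rotations of the cube about $y$. By Newton's theorem, the mean of $\varphi_\Psi$ over a sphere of centre $y$ and radius between $a$ and $5a/4$ is at least $\Phi_\Psi(y)$. Dividing by $tp$, and using \eqref{eq:step2} and $p\le C\Lambda k$, we obtain
\[
\Phi_\Psi(y)\le\frac\delta{2k}+\frac{\Lambda m_0^2}{2ka}+\frac{C(\Lambda k)^{2/3}}{a^2}+\frac{Ck}a
\le\frac\delta k+\Big(\frac\Lambda2+C\Lambda^{2/3}\Big)\frac ka .
\]
In the last step we used $k\ge m_0\ge a^{-3}$. By the minimality of $\Lambda$, we have $\Lambda\le\max(1,\Lambda/2+C\Lambda^{2/3})$, and hence $\Lambda\le C$.

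The choice $k=m_0+\sqrt{a\delta}$ in \eqref{eq:boot} now gives the first bound in \eqref{eq:screen}. The second follows from $\beta\le C$, by covering the shell with a universal number of balls. \qed

\subsection{Proof of Proposition~\ref{prop:split}}

By Theorem~\ref{th:ion}(a), $\delta(\Psi)\le C\lambda$. Let $r$ be either $\lambda^{-1/7}$ or $\lambda^{-1/7}/2$, so that $m(r,\delta(\Psi))\le C\lambda^{3/7}$. Since $\Psi$ is neutral, the mean of $\varphi_\Psi$ over the sphere $|y|=s$ is
\[
\frac Zs-\int\frac{\rho_\Psi(x)\,dx}{\max(|x|,s)}\ge0 .
\]
The upper bound of Proposition~\ref{prop:screen} therefore also controls the negative part of the potential:
\begin{equation}\label{eq:L1}
\int_{r\le|y|\le2r}|\varphi_\Psi|\le2\int_{r\le|y|\le2r}(\varphi_\Psi)_+\le Cr^2\lambda^{3/7}.
\end{equation}
Neutrality is used in the same way in~\cite{O3}, for the conditional fields of a ground state.

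Let $h$ be smooth, harmonic for $|x|<r$ and zero for $|x|\ge2r$. Poisson's equation and \eqref{eq:L1} give
\[
\Big|Zh(0)-\int h\rho_\Psi\Big|=\frac1{4\pi}\Big|\int\varphi_\Psi\,\Delta h\Big|\le Cr^2\lambda^{3/7}\|\Delta h\|_\infty .
\]
Take first $r=\lambda^{-1/7}$ and $h=h_\lambda$. Then $h(0)=0$ and $\|\Delta h\|_\infty\le C/r$, which proves the first bound in \eqref{eq:split}. Take next $r=\lambda^{-1/7}/2$ and $h=\theta(\cdot/r)$. The left-hand side is then $\int(1-h)\rho_\Psi$, which proves the second bound. The third follows, since $\nabla f_\lambda$ is uniformly bounded and vanishes for $|x|<\lambda^{-1/7}$. \qed

\subsection{Proof of Theorem~\ref{th:linear}}\label{sec:plinear}

We first control the distant electrons of the ground state.

\begin{lemma}\label{lem:tail}
There is a universal $R\ge1$ such that $\Theta=\sum_i(|x_i|-2R)_+$ satisfies $\|\Theta\psi\|\le C$.
\end{lemma}

\begin{proof}
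Let $I_1=E(Z-1)-E(Z)$. We claim that, for $R$ large enough, every state $\Psi$ with $Z$ electrons that vanishes when all $|x_i|<2R$ satisfies $\av A_\Psi\ge I_1/2$.

Suppose that $\av A_\Psi<I_1/2$. Then $\delta(\Psi)\le C$ by Theorem~\ref{th:ion}. We use \eqref{eq:IMS} with $\chi=0$ for $|x|\le R$, $\chi=1$ for $|x|\ge2R$, and $|\nabla\chi|+|\nabla\eta|\le C/R$. At least one electron is removed, so
\begin{equation}\label{eq:low}
\bar\delta\ge E(Z-1)-E_*\ge\delta(\Psi)+I_1/2 .
\end{equation}
The potential $\varphi_X$ is subharmonic away from the origin and vanishes at infinity. By \eqref{eq:screen} on the unit sphere and the maximum principle,
\[
\varphi_X(x)\le C(1+\delta_X)^{1/2}/|x|\qquad\text{for }|x|\ge1 .
\]
The second bound in \eqref{eq:screen}, summed over dyadic shells, shows that $\sum_{|x_i|\ge R}|x_i|^{-1}$ has root mean square at most $CR^{-1/2}$ in the state $\Psi$. It also bounds the localization error by $CR^{-3/2}$. Hence \eqref{eq:IMS} gives
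\[
\bar\delta\le\delta(\Psi)+CR^{-1/2}(1+\bar\delta)^{1/2}.
\]
This implies $\bar\delta\le C$, and then $I_1\le CR^{-1/2}$ by \eqref{eq:low}. For a large universal $R$ this contradicts Theorem~\ref{th:ion}(b), which proves the claim.

We apply the claim to $\Theta\psi$. By \eqref{eq:TRK} and Proposition~\ref{prop:split} with $\lambda=1$,
\[
I_1\|\Theta\psi\|^2\le2\av{\Theta\psi,A\,\Theta\psi}=\int_{|x|>2R}\rho_\psi\le C .\qedhere
\]
\end{proof}

\paragraph{The upper bounds.}
Let $\lambda\ge1$, and let $P_\lambda$ be the spectral projection of $A$ on $[0,\lambda]$. Proposition~\ref{prop:split} applies to every normalized vector in the range of $P_\lambda$. The self-adjoint operator $P_\lambda G_\lambda P_\lambda$ therefore has norm at most $C\lambda^{2/7}$. As $P_\lambda\psi=\psi$, we obtain
\begin{equation}\label{eq:PG}
\|P_\lambda G_\lambda\psi\|\le C\lambda^{2/7}.
\end{equation}
For the outer part, \eqref{eq:TRK} and \eqref{eq:split} give
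\[
\|(P_\lambda-P_1)Y_\lambda\psi\|^2\le\av{Y_\lambda\psi,AY_\lambda\psi}\le C\lambda^{3/7}.
\]
Hence $\nu((1,\lambda])=\|(P_\lambda-P_1)D\psi\|^2\le C\lambda^{4/7}$.

For the energies below $1$, note that $|Y_1|\le2\Theta+4R\,N_{\{1\le|x|\le4R\}}$. Lemma~\ref{lem:tail} and \eqref{eq:screen} give $\|Y_1\psi\|\le C$. Together with \eqref{eq:PG}, this shows that $\nu([0,1])\le C$, and \eqref{eq:nu} is proved.

The bound on $S(\lambda)$ is immediate. Summing \eqref{eq:nu} over dyadic intervals gives $\int_{(\omega,\infty)}s^{-1}d\nu(s)\le C\omega^{-3/7}$ for $\omega\ge1$. With $\omega_1=\max(1,\omega)$, it follows that
\[
\alpha(\ri\omega)\le\frac{\nu([0,\omega_1])}\omega+C\omega_1^{-3/7},\qquad
\alpha(0)\le\frac{2\nu([0,1])}g+C .
\]
These are the remaining upper bounds in \eqref{eq:S} and \eqref{eq:alpha}.

\paragraph{The lower bound.}
Lemma~\ref{lem:tail} implies that $\int_{|x|>r}\rho_\psi\le C/(r-2R)$ for $r>2R$. In view of Theorem~\ref{th:ion}(c), there are universal radii $0<r_1<r_2$ such that $\int_{U_0}\rho_\psi\ge1/4$, where
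\[
U_j=\{2^{-j}r_1\le|x|\le2^jr_2\}.
\]
Choose a smooth function $0\le\zeta\le1$, equal to $1$ on $U_0$ and supported in $U_1$, and put $w=\zeta e$. For small $s$, let $\psi_s$ be the unitary transport of $\psi$ by the map $x\mapsto x+sw(x)$, applied to each electron. Let $\mathcal E(s)=\av A_{\psi_s}$.

After a change of variables, the kinetic form has coefficients that are smooth in $s$. The $s$-derivatives of a pair interaction are bounded by $C/|x_i-x_j|$, because $w$ is Lipschitz. Hence $\mathcal E$ is of class $C^2$. It is non-negative and vanishes at $0$, so $\mathcal E'(0)=0$. We claim that $\mathcal E''(0)\le C$.

Use \eqref{eq:IMS} for $\psi$, with $\chi=1$ on $U_2$ and $\chi$ supported in $U_3$. By Proposition~\ref{prop:screen} and Theorem~\ref{th:ion}(a), we have $\E\,n_X^2\le C$, and $\varphi_X\le M_X:=C(1+\delta_X)^{1/2}$ on $U_3$. In particular, $\E[n_XM_X]\le\bar\delta/2+C$. Adding $\E[n_XM_X]$ to both sides of \eqref{eq:IMS}, we find
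\begin{equation}\label{eq:local}
\mathcal T+\E\Big[W_X+\sum_{x\in X}\big(M_X-\varphi_X(x)\big)\Big]\le C,
\end{equation}
where all the terms are non-negative.

The kinetic part of $\mathcal E''(0)$ is at most $C(\mathcal T+\int_{U_1}\rho_\psi)$. Every electron at which $w\ne0$ belongs to $X$. The pairs of removed electrons contribute at most $C\,\E\,W_X$ to $\mathcal E''(0)$. The nucleus and all the other pairs together contribute
\[
-\E\sum_{x\in X}\nabla^2\varphi_X(x)[w(x),w(x)].
\]
Now $M_X-\varphi_X$ is non-negative and harmonic in the interior of $U_2$. The interior estimates for such functions give $|\nabla^2\varphi_X|\le C(M_X-\varphi_X)$ on $U_1$. The claim thus follows from \eqref{eq:local}.

Finally, let $v_s=\psi_s-\psi$. Then $\av{v_s,Av_s}=\mathcal E(s)$. Moreover, $\|v_s\|=O(s)$ and $\|Dv_s\|\to0$ as $s\to0$. Therefore
\[
s\int\zeta\rho_\psi=\av D_{\psi_s}-\av D_\psi=2\operatorname{Re}\av{v_s,D\psi}+o(s).
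\]
If $\alpha(0)<\infty$, the Cauchy--Schwarz inequality gives $|\av{v_s,D\psi}|^2\le\mathcal E(s)\,\alpha(0)/2$. Letting $s\to0$, we obtain $1/16\le\mathcal E''(0)\,\alpha(0)\le C\alpha(0)$. \qed

\subsection{Proof of Theorem~\ref{th:pulse}}\label{sec:ppulse}

Let $\rho(t)$ and $j(t)$ be the density and the current of $\Psi(t)$. The regularity of the solution in the velocity gauge justifies the identities
\[
K'(t)=-F(t)\cdot\int j(t),\qquad
\frac d{dt}\int h\rho(t)=\int\nabla h\cdot j(t)\quad\text{for }h\in C_c^\infty(\R^3).
\]
Fix $t_1>0$, and set $\lambda=\max(1,\max_{[0,t_1]}K)$. Proposition~\ref{prop:split} applies to $\Psi(t)$, with this value of $\lambda$, for all $t\le t_1$. For each coordinate direction $e$,
\[
e\cdot\int j=\frac d{dt}\av{G_\lambda}_{\Psi(t)}+\int\nabla f_\lambda\cdot j .
\]

To estimate the last term, we apply $A\ge0$ to the state $\exp(\ri sY_\lambda)\Psi(t)$. This gives
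\[
K(t)+s\int\nabla f_\lambda\cdot j+\frac{s^2}2\int|\nabla f_\lambda|^2\rho\ge0\qquad\text{for all }s\in\R .
\]
Hence, by \eqref{eq:split},
\[
\Big|\int\nabla f_\lambda\cdot j\Big|\le\Big(2K(t)\int|\nabla f_\lambda|^2\rho\Big)^{1/2}\le C\lambda^{5/7}.
\]

We now integrate $K'$ from $0$ to $t$, and integrate by parts the term that contains $G_\lambda$. Since $K(0)=0$, $F(0)=0$ and $|F(t)|\le\|F'\|_{L^1}$, the first bound in \eqref{eq:split} yields
\[
K(t)\le C\|F'\|_{L^1}\lambda^{2/7}+C\|F\|_{L^1}\lambda^{5/7}\qquad\text{for }0\le t\le t_1 .
\]
It follows that $\lambda\le C(1+\|F'\|_{L^1}^{7/5}+\|F\|_{L^1}^{7/2})$. As $t_1$ is arbitrary, this proves \eqref{eq:K}. The second bound in \eqref{eq:split} then gives \eqref{eq:ej}. \qed

\subsection{Proof of Proposition~\ref{prop:sharp}}

Take $b\in C_c^\infty((0,1))$ with $b\ge0$, and suppose that $K(t)\le Z^{7/3}$ on $[0,1/Z]$. We show that $\int b\le C$, so that any $b$ with a larger integral has the required property.

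Let $T(t)$ and $W(t)$ be the kinetic energy and the electronic repulsion of $\Psi(t)$. Filling hydrogenic levels shows that $\sum_i(-\Delta_i/4-Z/|x_i|)\ge-CZ^{7/3}$ for $Z$ electrons. Since $E(Z)\le0$, it follows that $T+W\le CZ^{7/3}$ on $[0,1/Z]$.

Let $r=\varepsilon Z^{-1/3}$ and $w=(1-\theta(\cdot/r))\,e$. The Lieb--Thirring inequality $\int\rho^{5/3}\le CT$ \cite{LT} and H\"older's inequality give $\int_{|x|\le2r}\rho\le C\varepsilon^{6/5}Z$. We fix a universal $\varepsilon$ for which $\int e\cdot w\,\rho\ge Z/2$.

Let $\mathcal V$ be the total Coulomb potential in $H_Z$. The momentum balance tested against $w$ is
\[
\frac d{dt}\int w\cdot j+\int F\cdot w\,\rho
=\sum_{i,k,l}\operatorname{Re}\int\partial_kw_l(x_i)\,\overline{\partial_{i,k}\Psi}\,\partial_{i,l}\Psi
-\frac14\int\rho\,\Delta\operatorname{div}w-\Big\langle\sum_iw(x_i)\cdot\nabla_i\mathcal V\Big\rangle_{\Psi}.
\]
The field $w$ vanishes for $|x|\le r$, and $|\nabla w|\le C/r$. The right-hand side is therefore bounded in absolute value by
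\[
C\Big(\frac Tr+\frac Z{r^3}+\frac{Z^2}{r^2}+\frac Wr\Big)\le CZ^{8/3}.
\]
In addition, $|\int w\cdot j|\le(2ZT)^{1/2}\le CZ^{5/3}$. Integrating over $[0,1/Z]$, we obtain $\frac12Z^{5/3}\int b\le CZ^{5/3}$, as claimed. The last assertion of the proposition follows from $\|F\|_{L^1}=Z^{2/3}\|b\|_{L^1}$ and $\|F'\|_{L^1}=Z^{5/3}\|b'\|_{L^1}$. \qed

\end{document}
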